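# Local coordinates from connections: embedding and completeness theorems for tangent categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** In any tangent category, an affine connection whose torsion vanishes on the diagonal provides formal local coordinates. We deduce that every identity about such connections that is true for smooth manifolds is true in all tangent categories. For a connection on a differential bundle, the corresponding completeness theorem needs no extra hypothesis. These results use neither negatives nor scalars. Over ℚ we construct canonical higher-order connections, and we embed small tangent categories with connections fully in models of synthetic differential geometry. The condition on torsion is necessary: we construct a vector field that does not commute with itself.

## 1. Introduction

Tangent categories [CC14] axiomatize the tangent functor without charts. A basic question is how much differential geometry the axioms capture.

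**Previous results.** Classical identities have so far been recovered one at a time. Examples are the Jacobi identity [CC15], the Bianchi identities for linear connections [CC17] and for Ehresmann connections [CL], and the Cartan calculus [AB].

There are two general tools. Leung's coherence theorem [Le] handles equations between the structural maps. Garner [Ga] embeds every small tangent category fully in a representable one. Neither supplies coordinates or transfers identities about connections from manifolds. Garner also raises the question of embedding in the microlinear objects of a well-adapted model of synthetic differential geometry (SDG).

Lucyshyn-Wright [LW] proved that an affine connection amounts to a suitable decomposition $T^2M\cong TM\times_MTM\times_MTM$. He proposed studying higher-order connections that decompose the higher tangent bundles. For manifolds over general base rings, where charts are given, such decompositions were studied by Bertram [Be]. Here we construct the charts from the connection.

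**New results.** The torsion $\tau$ of an affine connection always satisfies $\tau(u,v)+\tau(v,u)=0$. Call the connection **alternating** if $\tau(u,u)=0$. Every torsion-free connection is alternating. So is every connection on an object whose tangent vectors have no 2-torsion.

Let **Coord** be the tangent category of formal coordinate calculations, defined precisely in §3. An object is a set with a commutative monoid $V_x$ at each point $x$. A morphism is a function $f$ together with symmetric multi-additive "derivatives" $f^{(n)}(x):V_x^n\to V'_{f(x)}$. Morphisms compose by the higher-order chain rule.

**Theorem A (local coordinates).** *Let $\mathcal X$ be a tangent category. Let $\mathcal X_c$ be the full tangent subcategory generated by the objects that admit an alternating affine connection. There is a jointly faithful family of strong tangent functors $\mathcal X_c\to\mathbf{Coord}$.*

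*A small tangent category has a faithful strong tangent functor to $\mathbf{Coord}$ if and only if it has one to a tangent category in which every object admits an alternating affine connection.*

The morphisms of $\mathcal X_c$ need not preserve connections. Thus equations between arbitrary morphisms of $\mathcal X_c$, including equations deduced from equational hypotheses, may be proved in local coordinates.

**Theorem B (completeness).** *The following hold for the languages defined in §6.*

1. *An equation about a connection on a differential bundle that holds for all smooth vector bundles holds in every tangent category.*
2. *An equation about affine connections, maps, vector fields and tensor fields that holds for all smooth manifolds holds in every tangent category, provided the connections are alternating.*

In part 1 the base need not admit an affine connection.

**Theorem C (higher-order connections).** *Let $K$ be an affine connection on $M$, and suppose that multiplication by each positive integer is invertible on $TM$. Put $\kappa_1=1$ and $\kappa_{n+1}=K\circ T\kappa_n$. There is a unique family $H_n:T_nM\to T^nM$, with $H_0,H_1$ identities, that is $S_n$-equivariant, compatible with faces, additive in each argument, and satisfies*
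$$\sum_{\sigma\in S_n}\kappa_nH_n\sigma=0\qquad(n\ge2).$$
*It induces isomorphisms $T^nM\cong T_{2^n-1}M$ under which all structural maps take their usual coordinate form.*

**Theorem D (embedding in SDG).** *Let $\mathcal X$ be a small tangent category with negatives. Suppose that every object admits an affine connection and that the positive integers act invertibly on every tangent bundle. Then $\mathcal X$ has a full and faithful strong tangent functor to the microlinear objects of a Grothendieck topos with a ℚ-algebra satisfying the Kock–Lawvere axiom for all Weil algebras over ℚ.*

We do not claim that this topos is well adapted.

**Theorem E (sharpness).**

1. *There is a tangent category with negatives containing a non-alternating affine connection and a vector field $v$ with $[v,v]\ne0$.*
2. *Affine schemes over ℚ have no faithful strong tangent functor to $\mathbf{Coord}$.*

So the Cockett–Cruttwell axioms for affine connections are incomplete, and the single equation $\tau(u,u)=0$ completes them. Part 1 also supplies an example that Cockett, Cruttwell and Lemay report lacking in their study of self-commuting vector fields [CCL, §2.3].

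**Method.** Iterating a connection splits $T^nM$, but torsion and curvature prevent the splitting from respecting permutations. We show that the defect is a cocycle of $S_n$ valued in the *invertible* tangent vectors. Alternation makes it a coboundary on finitely generated subgroups, and passage to a reduced power makes it a coboundary outright.

## 2. Preliminaries

Categories are locally small, and composition is written from right to left.

### Weil functors

Put $W_n=\mathbb N[x_1,\dots,x_n]/(x_ix_j:1\le i,j\le n)$ and $W=W_1=\mathbb N[\varepsilon]/(\varepsilon^2)$. Let $\mathcal W$ be the category of finite tensor products of these semirings. Its tensor product is its coproduct.

The variables of one tensor factor form a **block**. Each $A\in\mathcal W$ is free over ℕ on its monomials, which are the products of variables from distinct blocks. Let $\operatorname{Mon}A$ be the set of nonconstant monomials and $\mathfrak m_A$ their span. Terms cannot cancel over ℕ. Hence a square-zero element is a sum of nonconstant monomials, any two of which have product zero.

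We use Leung's theorem in the form given in [Ga, §§2–3]. A tangent structure is equivalent to an action $(A,M)\mapsto T^AM$ of $\mathcal W$ such that each $A\mapsto T^AM$ preserves **tangent limits**. These are the fibre powers $A\otimes W_n$ of $A\otimes W\to A$ and the equalizers expressing universality of the vertical lift. Here $T=T^W$ and $T_n=T^{W_n}$. The maps $p,0,+,\ell,c$ come from
$$\varepsilon\mapsto0,\qquad \mathbb N\to W,\qquad x_i\mapsto\varepsilon,\qquad \varepsilon\mapsto xy,\qquad x\leftrightarrow y.$$
Strong tangent functors are the functors commuting coherently with the action.

A **Weil functor** is a functor $F:\mathcal W\to\mathbf{Set}$ preserving tangent limits. We write $\theta_*$ for $F(\theta)$. Weil functors form a tangent category $\mathbf{Wf}$, with $(T^BF)(A)=F(A\otimes B)$ and with pointwise limits and coproducts.

A Weil functor is a **germ** if $F(\mathbb N)$ is a point. Every Weil functor is the coproduct of the germs $F_x$ consisting of the elements over $x\in F(\mathbb N)$.

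For objects $Z,M$ of a tangent category $\mathcal X$, put
$$\hom(Z,M)(A)=\mathcal X(Z,T^AM).$$
Then $\hom(Z,-):\mathcal X\to\mathbf{Wf}$ is a strong tangent functor. It preserves every limit preserved by the iterates of $T$, because each $T^A$ is a limit of such iterates.

### Connections

Let $q:E\to M$ be a differential bundle with zero $\zeta$ and lift $\lambda$, and write $E_m$ for its fibre powers. As in [CC17, LW], the fibre products $E_m\times_MT_nM$ are assumed to exist and to be preserved by the iterates of $T$.

By [LW, Theorem 8.2(3)], a **connection** is a map $K:TE\to E$ over $M$ such that:

- **(K1)** $K\lambda=1$.
- **(K2)** $TK\circ\ell_E=\lambda K=TK\circ c\circ T\lambda$.
- **(K3)** $(p,Tq,K):TE\to E\times_MTM\times_ME$ is invertible.

Condition (K2) implies that $K$ is additive for both additions on $TE$ [CC18, Proposition 2.16]. An **affine connection** on $M$ is a connection on $TM$. In that case (K2) says that $K$ commutes with multiplying either of its two variables by a new variable.

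For an affine connection, use (K3) to write generalized elements of $T^2M$ as triples $(u,v,w)$. The **torsion** is $\tau(u,v)=Kc(u,v,0)$. The triple $(u,v,w)$ is obtained from $(u,v,0)$, $(0,v,0)$ and $\ell w$ by the two additions. The map $Kc$ preserves both additions and zeros, and $Kc\ell=1$. Therefore
$$c(u,v,w)=(v,u,w+\tau(u,v)).$$
Since $c^2=1$, we get $\tau(u,v)+\tau(v,u)=0$. The formula also shows that the connection is alternating exactly when the following holds:

- **(Alt)** Every generalized element of $T^2M$ whose two projections to $TM$ agree is fixed by $c$.

Strong tangent functors preserve affine connections and the equation $\tau(u,u)=0$.

## 3. Coordinate germs

For a commutative monoid $V$, define the germ
$$L_V(A)=V\otimes\mathfrak m_A=\Big\{\sum_{\mu\in\operatorname{Mon}A}v_\mu\mu\Big\}.$$
Inspection of coefficients shows that it preserves tangent limits. Let **Coord** be the full subcategory of $\mathbf{Wf}$ on the objects isomorphic to coproducts of germs $L_V$. It is a tangent subcategory, since
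$$T^BL_V=\coprod_{z\in V\otimes\mathfrak m_B}L_{V\otimes B}.$$

For a finite set $I$, put $W[I]=\mathbb N[\varepsilon_i:i\in I]/(\varepsilon_i^2)$ and $\varepsilon_I=\prod_{i\in I}\varepsilon_i$. For a germ $F$, put $F_I=F(W[I])$. Write $F_n$ when $I=[n]=\{1,\dots,n\}$.

The **face** $\xi|_J$ of $\xi\in F_I$ is obtained by setting the variables outside $J$ to zero. For $i\in I$, the fibres of $F_I\to F_{I\setminus i}$ are commutative monoids, with addition $+_i$.

A **cube system** from $V$ to $F$ is a family of functions $e_I:V^I\to F_I$ with three properties:

- It is equivariant for bijections of finite sets.
- $e_I(v)|_J=e_J(v|_J)$ for $J\subseteq I$.
- $e_I(v)$ is a monoid homomorphism in $v_i$ with respect to $+_i$.

**Lemma 3.1.** *Natural transformations $e:L_V\to F$ correspond bijectively to cube systems, by $e_I(v)=e(\sum_i v_i\varepsilon_i)$.*

*Proof.* A natural transformation gives a cube system. It is determined by that system, since $\sum v_\mu\mu$ is the image of $\sum v_\mu\varepsilon_\mu$ under $\varepsilon_\mu\mapsto\mu$.

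Conversely, take a cube system. For $v\in V^I$ and square-zero elements $a_i\in A$, put
$$[v;a]=(\varepsilon_i\mapsto a_i)_*\,e_I(v).$$
Two moves leave this element unchanged. In both, $k=0$ is allowed.

*Splitting.* Suppose $a_i=\mu_1+\dots+\mu_k$ is a sum of monomials. Replace the pair $(v_i,a_i)$ by the $k$ pairs $(v_i,\mu_j)$. Both substitutions factor through the map $W[I\setminus i]\otimes W_k\to A$ with $x_j\mapsto\mu_j$. The two intermediate elements have the same base $e_{I\setminus i}(v|_{I\setminus i})$, and each has all $k$ projections equal to $e_I(v)$. So they agree.

*Merging.* Replace $k$ pairs $(v_j,\mu)$ with the same monomial $\mu$ by the single pair $(\sum v_j,\mu)$. On these variables the substitution factors as $W^{\otimes k}\to W_k\to W\to A$. The first map forms the tuple of $k$ faces, and the second adds them. The face and additivity conditions give the equality.

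Splitting and then merging shows that $[v;a]$ depends only on $\sum v_i\otimes a_i$. Define $e(\sum v_i\otimes a_i)=[v;a]$. This is natural because $\theta_*[v;a]=[v;\theta a]$. ∎

A cube system with values in $L_{V'}$ has the form $e_I(v)=\sum_{\emptyset\ne J\subseteq I}f^{(|J|)}(v|_J)\varepsilon_J$, where the $f^{(n)}$ are arbitrary symmetric multi-additive maps. Hence the morphisms of **Coord** are exactly the Taylor series
$$f\Big(x+\sum v_\mu\mu\Big)=f(x)+\sum_{\emptyset\ne J\subseteq\operatorname{Mon}A}f^{(|J|)}(x)(v|_J)\prod_{\mu\in J}\mu.\tag{1}$$
For a smooth map $f$ of Euclidean spaces, the same formula computes $T^Af$ from the actual derivatives. Thus **Coord** is a version of the Faà di Bruno construction [CS, Cr] in which the tangent monoid may vary with the point.

## 4. Existence of charts

An abelian group $U$ is **algebraically compact** if every system of ℤ-linear equations with constants in $U$ is solvable whenever its finite subsystems are. We use two standard facts [Fu, §§38, 42]. Divisible groups are algebraically compact. So is $\prod_nU_n/\bigoplus_nU_n$, for any sequence of abelian groups $U_n$ (Hulanicki's theorem).

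**Theorem 4.1.** *Let $F$ be a Weil functor with an alternating affine connection, and let $x\in F(\mathbb N)$. Put $V=F_x(W)$, and let $U$ be its group of invertible elements. If $U$ is algebraically compact, then $F_x\cong L_V$.*

Call a function from $F_n$ to a commutative monoid **additive in each direction** if, for each $i$, it is a homomorphism on every fibre of $F_n\to F_{[n]\setminus i}$.

**Lemma 4.2.** *If $g:L_V(W^{\otimes n})\to V'$ is additive in each direction, then*
$$g\Big(\sum_Sv_S\varepsilon_S\Big)=\sum_\pi g\Big(\sum_{S\in\pi}v_S\varepsilon_S\Big),$$
*where $\pi$ runs over the partitions of $[n]$.*

*Proof.* For a family $\mathcal S$ of nonempty subsets, write $g(\mathcal S)=g(\sum_{S\in\mathcal S}v_S\varepsilon_S)$. We prove $g(\mathcal S)=\sum_{\pi\subseteq\mathcal S}g(\pi)$ by induction on $|\mathcal S|$.

If some $i$ lies in no member of $\mathcal S$, both sides vanish. If $\mathcal S$ is a partition, there is nothing to prove. Otherwise choose $i$ lying in at least two members. Additivity in direction $i$ gives
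$$g(\mathcal S)=\sum_{i\in S\in\mathcal S}g\big(\{S\}\cup\{S'\in\mathcal S:i\notin S'\}\big).$$
Each partition contained in $\mathcal S$ lies in exactly one of these smaller families. ∎

Let $S_n$ act on tuples by $(\sigma v)_{\sigma i}=v_i$.

**Lemma 4.3.** *Let $U$ be algebraically compact. Let $z_\sigma:V^n\to U$, for $\sigma\in S_n$, be multi-additive maps satisfying*
$$z_{\rho\sigma}(v)=z_\rho(\sigma v)+z_\sigma(v),\qquad z_{(ij)}(v)=0\ \text{ if }v_i=v_j.$$
*Then there is a multi-additive $b:V^n\to U$ with $b(\sigma v)=b(v)+z_\sigma(v)$.*

*Proof.* The maps extend multi-additively to the group completion $G$ of $V$, and the cocycle identity extends with them. That identity makes $z_{(ij)}$ antisymmetric in positions $i,j$. Expanding at $v_i=v_j=u-u'$ then shows that the vanishing condition also holds on $G$.

Let $G_0\subseteq G$ be finitely generated. Write it as a direct sum of cyclic groups, and consider $n$-tuples of the chosen generators. Pick one tuple $v^0$ in each $S_n$-orbit. Its stabilizer is generated by transpositions of equal entries, so $z_\sigma(v^0)=0$ whenever $\sigma v^0=v^0$. Hence
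$$b(\sigma v^0)=z_\sigma(v^0)$$
is well defined. This value is annihilated by every integer that annihilates an entry of $v^0$. Thus $b$ extends multi-additively to $G_0^n$. The required equation holds on tuples of generators by the cocycle identity, and hence on $G_0^n$.

Now regard the values $b(v)$, for $v\in G^n$, as unknowns. Multi-additivity and the required equation form a linear system over $U$. We have shown that every finite subsystem is solvable, so the whole system is solvable. ∎

For the rest of this section, $F_n$ means $F_x(W^{\otimes n})$. Define $\kappa_n:T^nF\to TF$ by $\kappa_1=1$ and $\kappa_{n+1}=K\circ T\kappa_n$. This is the classical iteration of a connection; compare [Be, §17].

**Lemma 4.4.**

1. *$\kappa_n:F_n\to V$ is additive in each direction.*
2. *$\kappa_{n+1}\ell_i=\kappa_n$, where $\ell_i=T^{i-1}\ell T^{n-i}$.*
3. *The map $\Psi(\xi)=\sum_{S\ne\emptyset}\kappa_{|S|}(\xi|_S)\varepsilon_S$ is a bijection $F_n\to L_V(W^{\otimes n})$ preserving faces and every $+_i$.*
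4. *For $\sigma\in S_n$ we have $\kappa_n(\sigma\xi)=\kappa_n(\xi)+r$, where $r\in U$ depends only on $\sigma$ and the proper faces of $\xi$.*

*Proof.* (1) Argue by induction for the morphisms $\kappa_n$ of $\mathbf{Wf}$. The map $T\kappa_n$ carries the outer addition to $+_{TF}$ and each inner addition to $T(+)$. The map $K$ is additive for both.

(2) For $n=1$ this is (K1). For $i\ge2$ it follows by induction. For $i=1$ and $n\ge2$, naturality of $\ell$ and (K2) give
$$\kappa_{n+1}\ell_1=K\circ TK\circ\ell_{TF}\circ T\kappa_{n-1}=K\ell K\circ T\kappa_{n-1}=\kappa_n.$$

(3) Suppose inductively that the maps $\xi\mapsto\kappa_{|S|}(\xi|_S)$ give an isomorphism $T^nF\cong T_NF$, where $N=2^n-1$. Applying $T$ exhibits $T^{n+1}F$ as the $N$-th fibre power of $Tp:T^2F\to TF$. By (K3), an element of this fibre power is given by its base vector and by the values of $p$ and $K$ on each factor. These are exactly the $2N+1$ coordinates required for $n+1$. Compatibility with faces is immediate, and compatibility with $+_i$ follows from (1).

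(4) Apply Lemma 4.2 to $g=\kappa_n\sigma\Psi^{-1}$. Only the one-block partition involves the top coefficient $w$, and it contributes $g(w\varepsilon_{[n]})$. By (2), $\Psi^{-1}(w\varepsilon_{[n]})$ is the image of $w$ under $\varepsilon\mapsto\varepsilon_{[n]}$. This element is fixed by $\sigma$, so the contribution is $w$.

This proves the formula with some $r\in V$. The permutation $\sigma$ maps the elements with given proper faces bijectively to the elements with the permuted faces. By (3), translation by $r$ is therefore a bijection of $V$. Thus $r\in U$. ∎

*Proof of Theorem 4.1.* By Lemma 4.4(3), an element of $F_n$ is specified by a compatible family of proper faces and an arbitrary value of $\kappa_n$. Write $\xi\dotplus w$ for the element with the same proper faces as $\xi$ and with $\kappa_n$ increased by $w$. By Lemma 4.4(4),
$$\sigma(\xi\dotplus w)=\sigma\xi\dotplus w.$$

We construct a cube system with $e_1=1_V$ and with $\kappa_ne_n$ valued in $U$ for $n\ge2$. Suppose it has been constructed on sets of size less than $n$, where $n\geq2$.

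For $v\in V^n$, let $e'(v)$ have proper faces $e_S(v|_S)$ and satisfy $\kappa_ne'(v)=0$. Its $\Psi$-coordinates show that $e'(v)$ is additive in each $v_i$. The elements $\sigma e'(v)$ and $e'(\sigma v)$ have the same proper faces. Therefore
$$\sigma e'(v)=e'(\sigma v)\dotplus z_\sigma(v),\qquad z_\sigma(v)=\kappa_n(\sigma e'(v)).\tag{2}$$
By Lemma 4.4, $z_\sigma$ is multi-additive and takes values in $U$. Applying (2) twice gives the cocycle identity.

Suppose $v_i=v_j$. Regard $e'(v)$ as an element of $(T^2F)(W[[n]\setminus\{i,j\}])$. Its two projections agree, because $e_{n-1}$ is equivariant. By (Alt), it is fixed by $(ij)$. Hence $z_{(ij)}(v)=0$.

Take $b$ from Lemma 4.3 and put
$$e_n(v)=e'(v)\dotplus b(v).$$
This has the required faces and is additive in each argument. It is equivariant by (2), so it transports to every $n$-element set. This completes the induction.

Lemma 3.1 now gives $e:L_V\to F_x$. To show that $e$ is bijective, apply Lemma 4.2 to $\kappa_ne$. The term for a partition $\{S_1,\dots,S_k\}$ is
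$$\kappa_n\big((\varepsilon_j\mapsto\varepsilon_{S_j})_*\,e_k(v_{S_1},\dots,v_{S_k})\big).$$
The substitution is a composite of lifts followed by a permutation. By Lemma 4.4(2) and (4), the term lies in $U$ when $k\ge2$. For $k=1$ it equals $v_{[n]}$.

The same holds on each face. So the $S$-coordinate of $\Psi e(\sum v_R\varepsilon_R)$ is $v_S$ plus an invertible element that depends only on the $v_R$ with $R\subsetneq S$. Such a triangular map is bijective. Thus $e$ is bijective at every $W^{\otimes n}$. Both germs preserve the fibre powers $A\otimes W_k$, so $e$ is bijective at every object of $\mathcal W$. ∎

## 5. Proofs of Theorems A, C and D

*Proof of Theorem A.* For $Z\in\mathcal X$, put
$$\Phi_Z(M)(A)=\mathcal X(Z,T^AM)^{\mathbb N}/\!\sim,$$
where $\sim$ is eventual equality of sequences. The functor $S\mapsto S^{\mathbb N}/\!\sim$ preserves finite limits. Hence $\Phi_Z:\mathcal X\to\mathbf{Wf}$ is a strong tangent functor. It distinguishes morphisms with domain $Z$, by evaluation on the constant sequence $1_Z$. So the family is jointly faithful.

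Suppose $M$ has an alternating affine connection. Then so does $\Phi_Z(M)$. Let a point of $\Phi_Z(M)$ be represented by $(x_n)$, and let $U_n$ be the group of invertible tangent vectors of $\hom(Z,M)$ at $x_n$. The invertible tangent vectors at that point form the group $\prod U_n/\bigoplus U_n$. It is algebraically compact, so Theorem 4.1 gives $\Phi_Z(M)\in\mathbf{Coord}$. The same then holds for each $T^AM$.

For the second assertion, let $G$ be a faithful strong tangent functor from a small tangent category to one whose objects admit alternating connections. Then $\coprod_Z\Phi_{GZ}\circ G$ is a faithful strong tangent functor to **Coord**. Conversely, every object of **Coord** has the torsion-free connection
$$\xi+ax+by+wxy\longmapsto\xi+w\varepsilon.\qquad∎$$

*Proof of Theorem C.* Since $2\tau(u,u)=0$, the connection is alternating. In each germ of $\hom(Z,M)$, the group $U$ is a ℚ-vector space. In the proof of Theorem 4.1 we can therefore take
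$$b(v)=-\frac1{n!}\sum_\sigma z_\sigma(v).\tag{3}$$
The cocycle identity gives $b(\sigma v)=b(v)+z_\sigma(v)$, and hence $\sum_\sigma b(\sigma v)=0$.

Conversely, any $e_n$ with the prescribed faces has the form $e'\dotplus b$. The normalization makes $b$ invertible, and together with equivariance it forces (3). This proves uniqueness.

The construction commutes with precomposition by maps $Z'\to Z$. By the Yoneda lemma it defines the morphisms $H_n$. Likewise the isomorphisms $L_V\cong F_x$ define isomorphisms $T_{|\operatorname{Mon}A|}M\cong T^AM$. They are natural in $A$ when $\mathcal W$ acts on the left side as on $V\otimes\mathfrak m_A$. ∎

*Proof of Theorem D.* Let $\mathcal E$ be the topos of set-valued functors on all Weil algebras over ℚ, with $R(A)=A$; compare [Du]. The object $\operatorname{Spec}B$ is the functor represented by $B$, and
$$Y^{\operatorname{Spec}B}(A)=Y(A\otimes B).$$
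In particular $R^{\operatorname{Spec}B}\cong R\otimes B$, which is the Kock–Lawvere axiom.

Let $\mathcal C\subseteq\mathcal E$ be the full subcategory of coproducts of functors $A\mapsto V\otimes\mathfrak m_A$, with $V$ a ℚ-vector space. It is closed under finite products and under $(-)^{\operatorname{Spec}B}$. Its objects preserve finite connected limits of Weil algebras, because $V\otimes-$ is exact. Hence they are microlinear.

*Restriction along $\mathbb Q\otimes-$ is a full and faithful functor $\mathcal C\to\mathbf{Coord}$.* It is full because the series (1) extends to every Weil algebra as $f(x)+\sum_{n\ge1} f^{(n)}(x)(\xi,\dots,\xi)/n!$.

For faithfulness, note that every Weil algebra is a quotient of some $\mathbb Q[t_1,\dots,t_k]/(t_i^{N+1})$. This algebra embeds in $\mathbb Q\otimes W^{\otimes kN}$ by $t_i\mapsto\sum_{j=1}^N\varepsilon_{ij}$. Objects of $\mathcal C$ preserve injections and surjections. So a morphism of $\mathcal C$ is determined by its restriction.

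By [Ga], $\mathcal X$ is enriched in the cartesian category $\mathbf{Wf}$, with hom-objects $\hom(Z,M)$. The identifications
$$\hom(Z,T^BM)\cong T^B\hom(Z,M)\tag{4}$$
are enriched-natural and compatible with the action of $\mathcal W$.

The connections in $\mathcal X$ are alternating, and the tangent monoids of the hom-objects are ℚ-vector spaces. By Theorem 4.1, every hom-object is isomorphic to the restriction of an object of $\mathcal C$. Restriction is full and faithful, preserves finite products, and commutes with the action of $\mathcal W$. Therefore composition, identities, the maps (4) and their coherence diagrams all lift uniquely to $\mathcal C$. This makes $\mathcal X$ an $\mathcal E$-category with the same underlying category.

Let $\mathcal T$ be its category of $\mathcal E$-enriched presheaves. These are the internal presheaves on an internal category of $\mathcal E$, so $\mathcal T$ is a Grothendieck topos. Give it the constant presheaf $R$ as its ring. Limits in $\mathcal T$ are computed pointwise, and so are exponentials by constant presheaves. Hence the Kock–Lawvere axiom holds in $\mathcal T$, and the representable presheaves are microlinear.

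The Yoneda functor $y$ is full and faithful. By (4), it has coherent isomorphisms $y(T^BM)\cong y(M)^{\operatorname{Spec}(\mathbb Q\otimes B)}$. So it is a strong tangent functor. ∎

## 6. Completeness

### The two languages

The **bundle language** has symbols for the structure maps of a differential bundle $E\to M$, for a connection $K$, and for any number of sections $M\to E$. It may also have a symbol for fibrewise negation on $E$. Its types are $T^A(E_m\times_MT_nM)$.

The **affine language** has any number of sorts $M$, each with a symbol for an affine connection. Its types are $T^AM$. A connection may be declared torsion-free, and a sort may have a symbol for negation on $TM$. There may also be:

- map symbols $f:T^AM\to T^BN$;
- tensor symbols $t:T_kM\to TM$ over $M$, for $k\ge0$.

A tensor is additive in each argument and satisfies $Tt\circ\lambda_i=\ell t$, where $\lambda_i$ is induced by $x_i\mapsto\varepsilon x_i$. For $k=0$ it is a vector field.

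A **structural limit** is obtained by applying some $T^A$ to one of the following:

- a fibre product $T_nY$ or $E_m\times_MT_nM$;
- the limit expressing universality of $\ell_Y$ or of $\lambda$;
- the fibre product (K3).

The atomic **terms** are the symbols, the maps $T^AY\to T^BY$ induced by morphisms of $\mathcal W$, and the projections of structural limits. Terms are closed under composition, under each $T^A$, and under forming induced maps into structural limits.

An **interpretation** in a tangent category assigns structure of the declared kind to the symbols. In the affine language, we require the connections to be alternating. A term is *defined* in an interpretation if all the cones used to form it commute. An equation *holds* if both sides are defined and equal.

Horizontal lifts, torsion and iterated covariant derivatives of tensors are terms. With negation, so are curvature and Lie brackets. Thus the Bianchi and Ricci identities and their higher-order analogues are equations in this sense.

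To prove Theorem B, it suffices to treat equations whose two sides are defined in every interpretation. Indeed, commutativity of a cone is itself a finite set of equations. Induction on terms then shows that a term defined in all smooth interpretations is defined in all interpretations.

A **homomorphism** of interpretations in $\mathbf{Wf}$ is a family of maps on the underlying objects that commutes with the symbols. By induction it commutes with all terms defined in both. So our equations pass to sub-interpretations, and along homomorphisms that are surjective on all types.

### Interpretations in coordinates

Consider a tensor on an object of **Coord**. On the germ $L_V$ it is a natural map
$$t:L_V(A)\times(V\otimes A)^k\to V\otimes A.$$
Substituting a monomial of $A$ for $\varepsilon$ in $Tt\circ\lambda_i=\ell t$ shows that $t$ is $A$-multilinear. For fixed arguments in $V$, its dependence on $L_V(A)$ is given by (1). Hence tensors correspond exactly to families of multi-additive coefficients
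$$t^{(n)}:V^n\times V^k\to V\qquad(n\ge0),$$
symmetric in the first $n$ arguments.

By (K1) and additivity, an affine connection has the form
$$K(\xi+ax+by+wxy)=\xi+\big(w+\Gamma(\xi;a,b)\big)\varepsilon.$$
Condition (K2) says that $\Gamma$ is a tensor. Condition (K3) says that its coefficients take invertible values. The connection is torsion-free exactly when $\Gamma$ is symmetric in $a,b$, and it is always alternating.

Call a monoid **integral** if it has the form $\mathbb N^{(I)}\oplus\mathbb Z^{(J)}$, where the parentheses denote finitely supported families. An interpretation of the affine language in **Coord** is **integral** if the tangent monoids of its sorts are integral.

An interpretation of the bundle language is **integral** if it has the following form. The base is $L_{\mathbb N^X}$ for a finite set $X$, so its $A$-points are families $\theta=(\theta(x))_{x\in X}$ in $\mathfrak m_A$. The total space consists of pairs $(\theta,a)$ with $a\in P\otimes A$, where $P$ is integral. The lift and connection are
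$$\lambda(\theta,a)=(\theta,\varepsilon a),\qquad K(\theta_0+\varepsilon\theta_1,\,a+\varepsilon b)=\Big(\theta_0,\ b+\sum_x\theta_1(x)\Gamma_xa\Big).\tag{5}$$
Here each $\Gamma_x:P\to P$ is additive and takes invertible values. Conditions (K1)–(K3) follow directly from the formula.

**Lemma 6.1.** *An equation between everywhere-defined terms that holds in all smooth interpretations holds in all integral interpretations.*

*Proof.* Evaluate both sides at an element of an integral interpretation. Since $(T^Bu)_A=u_{A\otimes B}$ for every term $u$, this is a finite computation. Each step is of one of three kinds:

- a substitution by a morphism of $\mathcal W$, or a rearrangement, sum or negation of coefficients;
- an evaluation of a symbol, using (1), the tensor formula or (5);
- a subtraction of a $\Gamma$-term, for a map induced by (K3).

The inputs and outputs of these steps involve finitely many points of the sorts and finitely many basis vectors. Only derivatives of bounded order occur.

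In the affine case, interpret every sort as $\mathbb R^d$ for a large $d$. Send the points that occur to distinct points. At each of them, send the basis vectors that occur to distinct standard basis vectors. Distinct points of a type occurring in the computation then have distinct images.

At each point where a map, tensor or $\Gamma$ is evaluated, prescribe its finite jet by the given integer coefficients. Discard components along basis vectors that do not occur, and prescribe zero on unused directions. This changes no output of the computation.

Finitely many jets at distinct points are realized by a polynomial map. If a connection is declared torsion-free, symmetrize its interpolating $\Gamma$; this preserves the prescribed jets. We obtain a smooth interpretation in which every step has the same result. So the two final outputs agree.

The bundle case is the same. Take base $\mathbb R^X$, take the fibre spanned by the basis vectors of $P$ that occur, truncate the matrices $\Gamma_x$, and interpolate the sections. ∎

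### Proof of Theorem B(2)

By Theorem A, it suffices to treat an interpretation in **Coord**. We cover it by an integral one.

Keep the points of each sort. Replace each tangent monoid $V$, with group of invertible elements $U$, by $\widetilde V=\mathbb N^{(V)}\oplus\mathbb Z^{(U)}$. For a sort with negation, use $\mathbb Z^{(V)}$ instead. The evident map $\pi:\widetilde V\to V$ has a set-theoretic section that sends invertible elements to invertible elements. The same holds for $\widetilde V\otimes B\to V\otimes B$.

Any multi-additive map from a product of integral monoids to $V\otimes B$ lifts through $\pi$. To lift it, apply the section to its values on tuples of basis vectors. These lifted values extend multi-additively, because a tuple containing an invertible basis vector has an invertible value. This procedure preserves symmetries, and it preserves the property of taking invertible values.

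Precompose the coefficients of each tensor and each $\Gamma$ with $\pi$, and lift them in this way. For a map symbol $f$ and a point $z$ of its new domain, choose a point over $f(\pi z)$ and lift the derivatives $f^{(n)}(\pi z)$.

The result is an integral interpretation, and $\pi$ is a homomorphism that is surjective on every type. Lemma 6.1 finishes the proof. ∎

### Proof of Theorem B(1)

The base may now have no coordinates. We instead pull the bundle back to a representable germ.

Let $Z=T^A(E_m\times_MT_nM)$ be the domain of the equation. Apply $\hom(Z,-)$, and continue to write $E\to M$ for the resulting bundle in $\mathbf{Wf}$. It suffices to prove the equation at the element $1_Z$. Put $B=A\otimes W_n$. This element consists of some $\xi\in M(B)$ and $m$ elements of $E(A)$ over the restriction of $\xi$.

**Step 1: the fibres are modules.** For $\eta\in E(C)$ and $\mu\in\operatorname{Mon}C$, put
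$$\mu\cdot\eta=(\varepsilon\mapsto\mu)_*\lambda\eta.$$
This lies in the same fibre of $E(C)\to M(C)$ as $\eta$, and it is additive in $\eta$. The bundle axioms $T\lambda\circ\lambda=\ell\lambda$ and $p\lambda=\zeta q$ give $\mu\cdot(\nu\cdot\eta)=(\mu\nu)\cdot\eta$. So each fibre is a $C$-module. We need three rules.

(a) $\psi_*(a\cdot\eta)=\psi(a)\cdot\psi_*\eta$ for every $\psi:C\to C'$.

This reduces to $(\varepsilon\mapsto\sum\mu_j)_*\lambda\eta=\sum\mu_j\cdot\eta$ for monomials with pairwise zero products. It suffices to take for the $\mu_j$ the new variables of $C\otimes W_k$. There the equation holds on each of the $k$ projections.

(b) $\lambda\eta=\varepsilon\cdot\eta$ in $E(C\otimes W)$, by naturality of $\lambda$.

(c) $K:E(C\otimes W)\to E(C)$ is $C$-linear on fibres, and $K(\varepsilon\cdot\eta)=\eta|_{\varepsilon=0}$.

Linearity follows from $TK\circ c\circ T\lambda=\lambda K$. For the second assertion, the map $W\otimes W\to W$ identifying the variables factors through the addition $W_2\to W$. So $\varepsilon\cdot\eta$ is the sum, as tangent vectors of $E$, of $\zeta(q\eta)$ and $\lambda(\eta|_{\varepsilon=0})$. The map $K$ sends these to $0$ and $\eta|_{\varepsilon=0}$.

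**Step 2: covariant derivatives.** Let $B_i$ be $B$ with block $i$ deleted, and let $r_i:B\to B_i$ kill that block. Let $S$ be the fibre over $\xi$, and $S_i$ the fibre over $r_{i*}\xi$.

For a variable $x$ in block $i$, let $\delta_x:B\to B_i\otimes W$ send $x$ to $\varepsilon$ and kill the rest of that block. Put
$$\nabla_xs=K(\delta_{x*}s)\in S_i.$$
By (K3) and preservation of fibre powers, the map
$$s\longmapsto\big(r_{i*}s,\ (\nabla_xs)_{x\in\text{block }i}\big)$$
is a $B_i$-linear bijection from $S$ to a power of $S_i$. Let $h_i:S_i\to S$ send $t$ to the element with coordinates $(t,0,\dots,0)$. Comparing coordinates, using (a) and (c), gives
$$s=h_i(r_{i*}s)+\sum_{x\in\text{block }i}x\cdot h_i(\nabla_xs).\tag{6}$$
We use the same notation after deleting blocks. Put $D_x=h_i\nabla_x:S\to S$.

**Step 3: the chain rule.** Let $\theta:B\to C\otimes W$, and write $\theta(x)=\theta_0(x)+\varepsilon\theta_1(x)$ on variables. We claim that
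$$K(\theta_*s)=\sum_x\theta_1(x)\cdot\theta_{0*}D_xs.\tag{7}$$

For fixed $\theta_0$, both sides are additive in $\theta_1$. On the left this holds because $\theta\mapsto\theta_*s$ is a morphism of Weil functors and $K$ is additive. Deleting terms from $\theta_1$ leaves a homomorphism, since terms cannot cancel. So we may assume that $\theta_1$ is a monomial $\nu$ at one variable $x$, in block $i$, and vanishes at all other variables. The relations of $B$ then give $\nu\theta_0(y)=0$ for every $y$ in block $i$.

Suppose $\nu=1$. Then $\theta_0=\psi r_i$ and $\theta=(\psi\otimes W)\delta_x$ for some $\psi$. Both sides of (7) equal $\psi_*\nabla_xs$.

Suppose $\nu\ne1$. Form $B'$ by adding a variable $x'$ to block $i$. Extend $\theta_0$ to $\psi:B'\to C$ by $\psi(x')=\nu$. Then $\theta=(\psi\otimes W)\rho$, where $\rho:B\to B'\otimes W$ sends $x$ to $x+x'\varepsilon$ and fixes the other variables. By (a), it suffices to prove
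$$K(\rho_*s)=x'\cdot D_xs\quad\text{in }E(B').$$
By preservation of fibre powers, we can check this after killing $x'$ and after killing the old variables of block $i$. In the first case both sides vanish. In the second, the equation is $TK\circ\ell=\lambda K$ applied to $\delta_{x*}s$. This proves (7).

**Step 4: generators with invertible derivatives.** Call $s\in S$ **tame** if every $\nabla_xs$ is additively invertible. Tame elements form a submonoid that contains all invertible elements. We claim that they generate $S$ as a $B$-module.

Use induction on the number of blocks; with no blocks, every element is tame. By (6) and the $B_i$-linearity of $h_i$, it suffices to show that $s=h_it$ is tame when $t$ is.

For $x$ in block $i$ we have $\nabla_xs=0$. Let $y$ lie in another block $j$. The coordinates of $\nabla_ys$ along block $i$ are $\nabla_yt$, which is invertible, and the elements $w_x=\nabla_x\nabla_ys$. Applying (6) twice gives
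$$s=s'+xy\cdot h_jh_iw_x$$
for some $s'$. Applying $\nabla_y\nabla_x$ and using (c) gives $0=\nabla_y\nabla_xs'+w_x$. So every $w_x$ is invertible, and hence so is $\nabla_ys$. This proves the claim.

**Step 5: an integral cover.** Put
$$P=\mathbb N^{(\text{tame elements of }S)}\oplus\mathbb Z^{(\text{invertible elements of }S)},$$
or $P=\mathbb Z^{(S)}$ if the language has negation. Let $\pi:P\to S$ be the evident map. Define $\Gamma_x:P\to P$ by sending a generator $s$ to the generator $D_xs$ of the ℤ-summand. Then $\pi\Gamma_x=D_x\pi$.

Take the integral interpretation (5), with $X$ the set of variables of $B$. For a section symbol, use Step 4 to write its value at $\xi$ as $\sum\mu\cdot\pi(a_\mu)$. Interpret the symbol by the polynomial section $\theta\mapsto\sum_\mu a_\mu\prod_{x\mid\mu}\theta(x)$.

The equation holds in this interpretation by Lemma 6.1. It therefore holds in the restriction of the interpretation to the sub-germ $\mathcal W(B,-)\subseteq L_{\mathbb N^X}$. Map this restriction to $E\to M$ by
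$$\theta\mapsto\theta_*\xi,\qquad\Big(\theta,\sum a_\mu\mu\Big)\mapsto\sum\mu\cdot\theta_*\pi(a_\mu).$$
These maps are natural and preserve the sections by (a). They preserve addition, and they preserve the lift by (b). They preserve $K$ by (c) and (7). So they form a homomorphism.

Its image contains $\xi$, and by Step 4 it contains all of $S$. Using the section $h_i$ for the block $W_n$, it also contains every element of $E(A)$ over the restriction of $\xi$. Thus $1_Z$ lies in its image on the type $Z$, and the equation holds at $1_Z$. ∎

## 7. Proof of Theorem E

**(1)** We integrate the bracket over $\mathbb F_2$ with $[a,a]=b$ and $b$ central. This bracket is antisymmetric but not alternating.

For $A\in\mathcal W$, let $G(A)$ be the group generated by $a_\mu,b_\mu$, for $\mu\in\operatorname{Mon}A$, subject to
$$a_\mu^2=b_\mu^2=1,\qquad b_\mu\text{ central},\qquad[a_\mu,a_\nu]=b_{\mu\nu},$$
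where $b_0=1$.

Order the monomials. Every element is a product of distinct $a_\mu$ in this order, followed by a product of distinct $b_\mu$. This normal form is unique, because the relations are realized on $(\mathbb F_2\otimes\mathfrak m_A)^2$ by the group law
$$(\alpha,\beta)(\alpha',\beta')=\Big(\alpha+\alpha',\ \beta+\beta'+\sum_{\mu>\nu}\alpha_\mu\alpha'_\nu\,\mu\nu\Big).$$

For a morphism $\theta$, write $\theta(\mu)=\sum_j\nu_j$ as a sum of monomials. Put $\theta_*a_\mu=\prod_ja_{\nu_j}$ and $\theta_*b_\mu=\prod_jb_{\nu_j}$. The factors commute, because the $\nu_j$ have pairwise zero products. Commutators are central and therefore bilinear, so the relations are preserved. Thus $G$ is a functor, with a natural exact sequence
$$1\to L_{\mathbb F_2}\to G\to L_{\mathbb F_2}\to1.$$
Limits of groups are left exact, and both ends preserve tangent limits. The five lemma shows that $G$ preserves them too.

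For $u=(\alpha,\beta)\in(\mathbb F_2\otimes A)^2$ and a nonconstant monomial $m$ in new variables, put
$$u(m)=\prod_\mu a_{\mu m}^{\alpha_\mu}\,b_{\mu m}^{\beta_\mu},$$
where $\mu$ runs over all monomials of $A$. By the normal form, each element of $(TG)(A)$ is uniquely $g\,u(\varepsilon)$ with $g\in G(A)$. Tangent addition adds the $u$'s. So the full tangent subcategory of $\mathbf{Wf}$ on the objects $T^BG$ has negatives.

Likewise, each element of $(T^2G)(A)$ is uniquely $g\,u(x)\,u'(y)\,w(xy)$. Define
$$K\big(g\,u(x)\,u'(y)\,w(xy)\big)=g\,w(\varepsilon).$$
This is natural in $A$ and satisfies (K1) and (K3). Multiplying $x$ or $y$ by a new variable multiplies $w$ by that variable, which is (K2). So $K$ is an affine connection.

The two projections of $a_xa_y$ agree, but
$$c(a_xa_y)=a_ya_x=a_xa_yb_{xy}\ne a_xa_y.$$
Thus $K$ is not alternating. For the vector field $v(g)=g\,a_\varepsilon$ we have $(Tv\circ v)(g)=g\,a_xa_y$. Hence $c\circ Tv\circ v\ne Tv\circ v$, and $[v,v](g)=g\,b_\varepsilon$ is nonzero.

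**(2)** In **Coord**, the map $(p,Tp):T^2M\to T_2M$ is always a split epimorphism. Faithful functors reflect epimorphisms. So this map is an epimorphism in any tangent category with a faithful strong tangent functor to **Coord**.

For $M=\operatorname{Spec}\mathbb Q[t]/(t^2)$, it corresponds to the ring map
$$\mathbb Q[t,u,v]/(t^2,tu,tv)\longrightarrow\mathbb Q[t,u,v,w]/(t^2,tu,tv,uv+tw).$$
The element $u^2v$ is nonzero on the left. On the right it equals $-tuw=0$. Two distinct maps $T_2M\to\mathbb A^1$ therefore agree on $T^2M$, so $(p,Tp)$ is not an epimorphism. ∎
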